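\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rr}{Reduction Rule}
\newcommand{\fcn}{\operatorname{fcn}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FCN}{\textsc{Face Cover Number}}

\title{A Linear Kernel and a Subexponential Algorithm for\\ Face Cover on Non-Embedded Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \FCN{} we must decide whether a planar graph has an embedding in which $k$ faces cover a given set of terminals. Hamm, Pandey and Szil\'agyi gave a kernel of size $O(k^3)$ and asked whether the problem has a linear kernel and a subexponential parameterized algorithm. We answer both questions affirmatively. We compute a kernel of size $O(k)$ in linear time and solve the problem in time $2^{O(\sqrt k)}+O(n)$. The kernel size is optimal up to a constant factor unless $\mathsf{P}=\mathsf{NP}$, and the exponent is optimal up to a constant factor under the Exponential Time Hypothesis. The main step is a Helly-type theorem: if the face cover number is $k$, then some $O(k)$ of the terminals already require $k$ faces in every embedding.
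\end{abstract}

\section{Introduction}

Several hard network design problems, such as \textsc{Steiner Tree}~\cite{EMV,KNL} and \textsc{Multiway Cut}~\cite{PL}, become tractable on planar graphs whose terminals lie on few faces. How many faces are needed depends on the embedding, so one first has to find a good one. For a planar graph $G$ and a set $T\subseteq V(G)$ of \emph{terminals}, the \emph{face cover number} $\fcn(G,T)$ is the least number of faces, over all embeddings of $G$, whose boundaries together contain $T$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\FCN\\[2pt]
\emph{Instance:} An $n$-vertex planar graph $G$, a set $T\subseteq V(G)$ and an integer $k$.\\
\emph{Question:} Is $\fcn(G,T)\le k$?
\end{minipage}}
\end{center}

Bienstock and Monma~\cite{BM} proved that this problem is NP-complete and solved it in time $2^{O(k)}n$. Much more is known when the embedding is fixed. That variant is a special case of planar \textsc{Red-Blue Dominating Set}, for which Garnero, Sau and Thilikos~\cite{GST} gave a kernel with $43k$ vertices. It can be solved in time $2^{O(\sqrt k)}n^{O(1)}$; see~\cite{KLL,KT} for $T=V(G)$ and~\cite[Lemma~7]{BDFGK} for general $T$.

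Without a fixed embedding, the first polynomial kernel was obtained recently by Hamm, Pandey and Szil\'agyi~\cite{HPS}, and it has size $O(k^3)$. They ask for a linear kernel (their Open Question~1) and for a running time with exponent $O(\sqrt k)$ (their Open Question~2). We know of no later improvement on either point. We settle both.

\begin{theorem}\label{thm:kernel}
Given a planar graph $G$ and $T\subseteq V(G)$, one can compute in time $O(n)$ a planar graph $G'$ and $T'\subseteq V(G')$ with $\fcn(G',T')=\fcn(G,T)$ and $|V(G')|=O(\fcn(G,T))$. In particular, \FCN{} has a linear-time kernelization whose output has size $O(k)$ and parameter at most $k$.
\end{theorem}

\begin{theorem}\label{thm:alg}
\FCN{} can be solved in time $2^{O(\sqrt k)}+O(n)$.
\end{theorem}

Proposition~\ref{prop:lower} shows that both bounds are tight under the usual assumptions. They rest on the following structural result.

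\begin{theorem}\label{thm:core}
For every planar graph $G$ and $T\subseteq V(G)$ there is a set $T'\subseteq T$ with $\fcn(G,T')=\fcn(G,T)$ and $|T'|=O(\fcn(G,T))$. Such a set can be found in time $O(n)$.
\end{theorem}

For a fixed embedding, Bienstock and Dean~\cite{BD} showed that terminals no two of which share a face certify the size of a minimum cover up to a constant factor. Theorem~\ref{thm:core} gives an exact certificate that is valid for all embeddings at once. It is an analogue of the \emph{domination cores} of~\cite{DK,Drange}.

\paragraph{Overview of the algorithm.}
Like~\cite{BM,HPS}, we decompose the graph into its triconnected components. The kernel of~\cite{HPS} is assembled bottom-up along this decomposition. We instead work in two global phases: the first removes terminals, and the second shrinks the graph.

For the first phase we write the size of a face cover as a sum of non-negative terms, one for each node of the SPQR-tree. After setting aside the subtrees that a single face can cover from outside, and thinning out those that two faces can cover, we obtain a tree with $O(k)$ leaves. Its long paths are controlled by the fact that only one face can pass through a P- or R-node between two given virtual edges. At an R-node, an exchange argument leaves a number of terminals that is linear in the degree of the node and the number of faces used there. The terms of the sum then pay for all remaining terminals. The second phase replaces the graph by one of size linear in the number of terminals.

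Several ingredients have antecedents. Recording whether $0$, $1$ or $2$ external faces of a component are used, and treating the components covered by one or two external faces separately, follows~\cite{HPS}. Our rule for R-nodes is in the spirit of the rules for pairs of vertices in~\cite{AFN,GST}. The second phase is a version of the \emph{compressed certificates for planarity} of Galil, Italiano and Sarnak~\cite{GIS} and Eppstein et al.~\cite{EGIS}, and it restores 3-connectivity much as the rigidization of~\cite{HPS} does. We prove the version that we need.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and deals with cut vertices. Section~\ref{sec:types} sets up the cost model. Sections~\ref{sec:basic} and~\ref{sec:nodes} reduce the terminals. Section~\ref{sec:shrink} shrinks the graph and proves Theorems~\ref{thm:kernel} and~\ref{thm:core}. Section~\ref{sec:alg} contains the algorithm and the lower bounds, and Section~\ref{sec:conclusion} lists open questions.

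\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph terminology.}
Input graphs are simple. A face \emph{contains} the vertices and edges on its boundary, which may be disconnected if the graph is. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

An \emph{extension} of $(G,T)$ is a planar graph obtained by adding pairwise non-adjacent new vertices and joining them to vertices of $G$, so that every terminal gets a new neighbour. New vertices correspond to faces, so $\fcn(G,T)$ is the least number of new vertices in an extension. Hence $\fcn$ does not increase if we remove terminals from $T$, delete vertices, or contract an edge, where the contracted vertex is a terminal if one of the endpoints was. Parallel edges do not affect $\fcn$, and one more terminal raises it by at most one. A planarity test decides in linear time whether $\fcn(G,T)\le1$.

We use two standard facts~\cite{MT}. The first follows from Euler's formula.
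\begin{itemize}
\item[(F1)] If a simple planar bipartite graph has $m$ vertices on one side, and all vertices on the other side have degree at least three, then the other side has at most $2m$ vertices and there are at most $6m$ edges.
\item[(F2)] A connected simple plane graph with at least four vertices is 3-connected if and only if every face is bounded by an induced cycle and no two non-adjacent vertices lie on two common faces. In that case its embedding is unique up to reflection, two faces share at most two vertices and one edge, and two vertices lie on at most two common faces.
\end{itemize}

\paragraph{SPQR-trees.}
Let $G$ be a biconnected planar multigraph with at least three edges. Every node of its \emph{SPQR-tree} has a \emph{skeleton}. The leaves are the \emph{Q-nodes}, one for each edge of $G$, and the skeleton of a Q-node consists of that edge and a parallel \emph{virtual edge}. Every other skeleton has only virtual edges. It is a cycle of length at least three (\emph{S-node}), two vertices joined by at least three edges (\emph{P-node}), or a simple 3-connected planar graph (\emph{R-node}). Each tree edge pairs a virtual edge at one of its ends with a virtual edge at the other. Gluing the skeletons along these pairs and deleting the virtual edges yields $G$. No two S-nodes and no two P-nodes are adjacent. Conversely, any tree of this form is the SPQR-tree of the graph obtained by gluing. The tree has linear size and can be computed in linear time, and it has the following properties~\cite{HT,DT,GM}.
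\begin{itemize}
\item[(T1)] The nodes whose skeletons contain a vertex $v$ form a subtree, and $v$ is an endpoint of the virtual edges paired by each edge of this subtree.
\item[(T2)] The embeddings of $G$ are obtained by choosing an embedding of each skeleton and, for each tree edge, either of the two ways to match the two faces at one virtual edge with the two faces at its partner. The faces of $G$ are the classes of skeleton faces linked by these matchings. A face of $G$ contains a vertex if and only if a member of its class does.
\item[(T3)] In a P- or R-skeleton, two distinct faces share at most one edge. Thus its dual is a simple planar graph.
\end{itemize}

\paragraph{Kernelization.}
A kernelization is a polynomial-time algorithm that returns an equivalent instance of size bounded by a function of $k$. The second sentence of Theorem~\ref{thm:kernel} follows from the first. If $|V(G')|>ck$, where $c$ is the implied constant, we return a trivial no-instance, and otherwise we return $(G',T',k)$.

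\subsection*{Disconnected and one-connected graphs}

\begin{lemma}\label{lem:sum}
Let $G=G_1\cup G_2$ and $T_i=T\cap V(G_i)$.
\begin{enumerate}
\item[(a)] If $G_2$ is a component of $G$, $G_1$ is the rest, and $T_1,T_2\ne\emptyset$, then $\fcn(G,T)=\fcn(G_1,T_1)+\fcn(G_2,T_2)-1$.
\item[(b)] If $G_1$ and $G_2$ share exactly one vertex $v$, and $G_1$, $G_2$ and $G_2-v$ are connected, then
\[
\fcn(G,T)=\min\bigl\{\fcn(G_1,T_1)+\fcn(G_2,T_2),\ \fcn(G_1,T_1+v)+\fcn(G_2,T_2+v)-1\bigr\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For the upper bounds, draw $G_2$ inside a face of $G_1$. This merges one face of each graph, and in (b) these may be any two faces containing $v$. For the lower bounds, fix an extension with $k=\fcn(G,T)$ new vertices.

(a) Let $S$ be the set of new vertices with a neighbour in $G_2$. Then $\fcn(G_2,T_2)\le|S|$. Contracting $G_2$ and $S$ to a single new vertex gives $\fcn(G_1,T_1)\le k-|S|+1$.

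(b) Let $S$ be the set of new vertices with a neighbour in $G_2-v$. Suppose that no vertex of $S$ has a neighbour in $G_1$. Then $\fcn(G_1,T_1)\le k-|S|$ and $\fcn(G_2,T_2-v)\le|S|$. So the first expression is at most $k$ if $v\notin T$, and the second is at most $k$ if $v\in T$. Otherwise, contracting $G_1$ into $v$ gives $\fcn(G_2,T_2+v)\le|S|$. Contracting $G_2-v$ and $S$ to a single new vertex, which is adjacent to $v$, gives $\fcn(G_1,T_1+v)\le k-|S|+1$.
\end{proof}

For a connected graph $G$, let $C$ be the set of cut vertices and let $b(v)$ be the number of blocks containing $v$. For $Y\subseteq V(G)$ put
\[
\varphi(Y)=\sum_{\text{blocks }B}\fcn(B,Y\cap V(B))-\sum_{v\in Y}(b(v)-1).
\]

\begin{lemma}\label{lem:formula}
If $G$ is connected and has an edge, then $\fcn(G,T)=\min\{\varphi(Y):T\subseteq Y\subseteq T\cup C\}$.
\end{lemma}
\begin{proof}
Adding a non-cut vertex to $Y$ does not decrease $\varphi$, so we may minimize over all $Y\supseteq T$. We use induction on the number of blocks. Let $G_2$ be a leaf block with cut vertex $v$, let $G_1$ be the union of the other blocks, and let $Y_i=Y\cap V(G_i)$. Then
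\[
\varphi_G(Y)=\varphi_{G_1}(Y_1)+\fcn(G_2,Y_2)-[v\in Y].
\]
Induction and Lemma~\ref{lem:sum}(b) give $\fcn(G,T)\le\fcn(G,Y)\le\varphi_G(Y)$. Conversely, choose $Y_1$ optimal for $(G_1,T_1)$ or for $(G_1,T_1+v)$, and put $Y=Y_1\cup T_2$. Since $\fcn(G_2,T_2+v)\le\fcn(G_2,T_2)+1$, the value $\varphi_G(Y)$ is at most the first or the second expression in Lemma~\ref{lem:sum}(b), respectively.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $G$ be connected and $k=\fcn(G,T)\ge2$. By contracting edges, we can obtain in linear time an instance with the same face cover number that has at most $16k$ blocks, each with at least three vertices.
\end{lemma}
\begin{proof}
Call a block $B$ \emph{flat} if $\fcn(B,(T\cup C)\cap V(B))\le1$. Contracting a flat block $B$ to a vertex $w$ preserves the face cover number. To see that it does not drop, take an optimal set $Y$ for the contracted graph. If $w\notin Y$, then $B$ has no terminal and $Y$ has the same value in $G$. If $w\in Y$, replace $w$ by $(T\cup C)\cap V(B)$. The block $B$ then adds one to $\varphi$. The subtracted sum also grows by one, because $b(w)=\sum_{v\in V(B)}(b(v)-1)$.

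We first contract, as long as possible, leaf blocks that have no terminal apart from their cut vertex. Afterwards every leaf block has a terminal that is not a cut vertex. Further contractions of flat blocks preserve this, and they always produce a terminal or a cut vertex. So they do not change which other blocks are flat, and one planarity test per block lets us contract all flat blocks. In particular no single-edge block remains.

Now at most $2k$ blocks contain a terminal. To prove this, root the block-cut tree at a block, let $r_B$ be the parent cut vertex of each other block $B$, and fix an optimal set $Y$. Then $k=\sum_B t_B$, where
\[
t_B=\fcn(B,Y\cap V(B))-[r_B\in Y]\ge0
\]
and the bracket is omitted at the root. At most $k$ blocks have $t_B\ge1$. Suppose that $B$ meets $Y$ and $t_B=0$. Then $r_B\in Y$ and one face covers $Y\cap V(B)$. As $B$ is not flat, it has a child cut vertex $v\notin Y$. Some block below $v$ meets $Y$, since leaf blocks contain terminals. Let $B'$ be a topmost such block. Then $r_{B'}\notin Y$, so $t_{B'}\ge1$. Moreover $B$ is the nearest proper ancestor of $B'$ that meets $Y$, so the map $B\mapsto B'$ is injective. Thus at most $2k$ blocks meet $Y\supseteq T$.

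Call a block \emph{idle} if it has no terminal and exactly two cut vertices, each lying in exactly two blocks. The block-cut tree has at most $2k$ leaves, so its nodes of degree at least three have total degree at most $6k$. Hence at most $8k$ blocks are not idle. An idle block is not flat, so it contributes $|Y\cap V(B)|$ to $\varphi$. Consider two idle blocks with cut vertices $u,v$ and $v,w$. Together with the subtracted term for $v$, they contribute $[u\in Y]+[v\in Y]+[w\in Y]$, so we may assume $v\notin Y$. Contracting one of the two blocks therefore preserves the minimum. After all such contractions every idle block has a child block that is not idle, which leaves at most $16k$ blocks.
\end{proof}

\section{Types of Virtual Components}\label{sec:types}

From here until Proposition~\ref{prop:shrink}, $G$ is biconnected, $M$ is a set of at least two of its edges, $X$ is the set of their endpoints, and $X\subseteq T$. The set $X$ will contain the cut vertices of the input graph, which may or may not have to be covered.

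Root the SPQR-tree at the Q-node of an edge of $M$. The \emph{parent edge} of a non-root node $\mu$ is the virtual edge that it shares with its parent, and the endpoints of this edge are the \emph{poles} of $\mu$. An \emph{inner terminal} of $\mu$ is a terminal, other than a pole of $\mu$, in a skeleton of the subtree rooted at $\mu$. By (T1) it occurs in no skeleton outside this subtree.

\begin{definition}
A \emph{selection} chooses, for each node $\mu$, an embedding of its skeleton and a set $F_\mu$ of \emph{selected} faces. For a non-root node $\mu$, count the selected faces that contain the parent edge, once in $\mu$ and once in its parent. Let $\lambda_\mu\in\{0,1,2\}$ be the smaller count, and let $\lambda_\mu=0$ at the root. The \emph{cost} of the selection is $\sum_\mu\tau_\mu$, where
\[
\tau_\mu=|F_\mu|-\lambda_\mu\ge0 .
\]
The selection is \emph{balanced} if the two counts agree at every tree edge.
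\end{definition}

Selecting one more face raises the cost by at most one.

\begin{lemma}\label{lem:selection}
For $Y\subseteq V(G)$, the least cost of a selection whose faces cover $Y$ is $\fcn(G,Y)$. It is attained by a balanced selection.
\end{lemma}
\begin{proof}
Given a selection, choose the matchings in (T2) so that $\lambda_\mu$ selected faces of $\mu$ are matched to selected faces of its parent. A class with a selected member has a topmost one, which is not matched to a selected face of the parent. There are $\sum_\mu\tau_\mu$ selected faces of this kind, so at most that many faces of $G$ cover $Y$.

Conversely, given a face cover, select all members of its classes. This selection is balanced, and $\tau_\mu$ counts the selected faces of $\mu$ that avoid the parent edge. Every class has exactly one such member, namely its top.
\end{proof}

\begin{definition}
We classify the nodes bottom-up. The \emph{demands} of a node are the terminals in its skeleton and the virtual edges that lead to light children having an inner terminal. A Q-node is \emph{light} if its edge is not in $M$. Any other node is \emph{light} if all its children are light and, in some embedding of its skeleton, one face contains the parent edge and all demands. All remaining nodes are \emph{heavy}.
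\end{definition}

The heavy nodes form a subtree $\HH$ that contains the root. A virtual edge is \emph{heavy} if it belongs to an edge of $\HH$, and $\deg\mu$ denotes the degree of $\mu$ in $\HH$. We single out two kinds of heavy S-, P- and R-nodes.
\begin{itemize}
\item A node of degree one is \emph{twofold} if, in some embedding, the two faces at its parent edge together contain all its demands.
\item A node of degree two is \emph{passable} if, in some embedding, one face contains both heavy edges and all its demands.
\end{itemize}
All these properties can be tested in linear total time. For S- and R-nodes the faces are fixed. For a P-node only the number of edge demands matters: it must be at most one for a light node, two for a twofold node, and zero for a passable node.

Let $\pi$ be a single heavy node or a path of nodes of degree two in $\HH$. A demand of a node of $\pi$ is \emph{private} to $\pi$ unless it is an endpoint of a heavy edge leaving $\pi$. By (T1), a private demand occurs in no heavy node outside $\pi$. No vertex of $X$ is private, because it also lies in the Q-node of an edge of $M$, and the virtual edge of that Q-node is heavy.

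A \emph{plan} is a selection on the heavy nodes only. It \emph{meets} a demand if one of its selected faces contains that demand. Let $\Delta$ be the set of all demands of heavy nodes. For $\Delta'\subseteq\Delta$, let $\opt(\Delta')$ be the least cost of a plan meeting $\Delta'$.

\begin{lemma}\label{lem:plan}
Let $\Delta'\subseteq\Delta$. Let $T'$ consist of the vertices in $\Delta'$ and, for each edge in $\Delta'$, at least one inner terminal of the corresponding light child. Then $\fcn(G,T')=\opt(\Delta')$.
\end{lemma}
\begin{proof}
Take a plan meeting $\Delta'$. For each edge in $\Delta'$, select in the corresponding child the face that shows it to be light, and continue recursively at the edge demands of that child. Each of these nodes has $\tau=0$, and all their inner terminals get covered. So $\fcn(G,T')\le\opt(\Delta')$.

Conversely, take a selection covering $T'$. Consider in turn each light child $\nu$ of a heavy node $\mu$ such that the subtree of $\nu$ has a selected face. Unselect all faces in this subtree. If no face of $F_\mu$ contains the virtual edge to $\nu$, select one. In that case $\lambda_\nu$ was zero, so a topmost node of the subtree with a selected face had $\tau\ge1$. Hence the cost does not increase. The poles of $\nu$ stay covered. An inner terminal of $\nu$ can only have been covered within the subtree, so the resulting plan meets $\Delta'$.
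\end{proof}

\begin{lemma}\label{lem:leaf}
Let $\nu$ be a leaf of $\HH$ that is not a Q-node. If a plan meets the private demands of $\nu$ and has $\tau_\nu=0$, then $\lambda_\nu=2$ and $\nu$ is twofold.
\end{lemma}
\begin{proof}
The set $F_\nu$ consists of $\lambda_\nu$ faces at the parent edge, and these contain all private demands. The other demands are poles. If $\lambda_\nu\le1$, then $\nu$ would be light.
\end{proof}

Finally, let $\pi=\mu_1,\dots,\mu_m$ be a downward path of nodes of degree two in $\HH$, and let $\nu$ be the heavy child of $\mu_m$. Given a plan, pair up $\lambda$ selected faces across each edge of $\HH$ incident with $\pi$, where $\lambda$ is the value at the lower end of that edge. The pairs inside $\pi$ link the selected faces of $\pi$ into paths, which we call \emph{strands}. A strand has at most one face in each node. If there are $s$ strands, then
\begin{equation}\label{eq:strands}
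\tau_{\mu_1}+\dots+\tau_{\mu_m}+\tau_\nu=s-\lambda_{\mu_1}-\lambda_\nu+|F_\nu| .
\end{equation}
Exactly $\lambda_{\mu_1}$ strands are paired at the top of $\pi$, and exactly $\lambda_\nu$ at the bottom. A strand that is paired at both ends has, in every node, a face containing both heavy edges. By (T3), there is at most one such strand unless all nodes of $\pi$ are S-nodes.

\section{Basic Terminal Reductions}\label{sec:basic}

This section and the next prove the following statement.

\begin{proposition}\label{prop:core}
In linear time we can find a set $T'$ with $X\subseteq T'\subseteq T$ and $|T'|=O(\fcn(G,T)+|M|)$ such that $\fcn(G,T'\setminus Z)=\fcn(G,T\setminus Z)$ for all $Z\subseteq X$.
\end{proposition}

Each rule \emph{discards} some private demands and names other private demands as \emph{witnesses}. It is \emph{safe} if every plan that meets the witnesses can be changed, at no extra cost, into a plan that meets the discarded demands and all demands that were met before. Suppose that safe rules reduce $\Delta$ to $\Delta'$ and that no witness is discarded. Making the changes one after another shows that $\opt(\Delta'\setminus Z)=\opt(\Delta\setminus Z)$ for all $Z\subseteq X$, since no witness lies in $X$. Lemma~\ref{lem:plan} translates this equality back to terminals.

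\begin{rr}\label{rr:twofold}
If an S-node has more than two twofold children, take the private demands of two of them as witnesses and discard the private demands of the other twofold children.
\end{rr}

\begin{lemma}
Reduction Rule~\ref{rr:twofold} is safe.
\end{lemma}
\begin{proof}
Select both faces of the S-node. In each twofold child, select exactly the two faces at the parent edge, in an embedding where they contain all demands. Every twofold child now has $\tau=0$. If both faces of the S-node were already selected, the cost has not increased. Otherwise selecting them costs at most two. But then each of the two children with witnesses had $\lambda\le1$, and so had $\tau\ge1$ by Lemma~\ref{lem:leaf}.
\end{proof}

We apply this rule at all S-nodes, remove the inner terminals of the affected children from $T$, and recompute the classification. The affected children become light. Their parents keep two heavy children, so no other node changes between light and heavy, and none becomes twofold. From now on $\HH$ and $\Delta$ are fixed, and \emph{every S-node has at most two twofold children}.

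A \emph{corridor} is a maximal path of passable nodes. A \emph{hub} is a heavy node that is not passable. Corridors and hubs are the \emph{pieces} of $\HH$. Each remaining rule is applied once to each piece that it concerns and involves only demands private to that piece. So no witness is ever discarded.

\begin{rr}\label{rr:corridor}
If a corridor has private demands, keep one as a witness and discard the others.
\end{rr}

\begin{lemma}
Reduction Rule~\ref{rr:corridor} is safe.
\end{lemma}
\begin{proof}
Use the notation of~\eqref{eq:strands}, with $a=\lambda_{\mu_1}$ and $b=\lambda_\nu$. The witness is met, so $s\ge1$. Also $s\ge\max\{a,b\}$. If $a=b=s=2$, then two strands are paired at both ends. In this case every node is an S-node with a selected face, and all demands of the corridor are already met. In all other cases
\[
s\ge1+[a=2]+[b=2].
\]
Replace the selection in the corridor as follows. In each node select the face that shows it to be passable. If $a=2$, also select the other face at the top heavy edge. If $b=2$, also select the other face at the bottom heavy edge. There are now at most $1+[a=2]+[b=2]$ strands, and neither $\lambda_{\mu_1}$ nor $\lambda_\nu$ has decreased. By~\eqref{eq:strands} the cost has not increased, and all demands of the corridor's nodes are met.
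\end{proof}

\section{Node-Type Specific Reduction Steps}\label{sec:nodes}

We now treat the hubs. The goal is that a hub $\mu$ keeps $O(|F_\mu|+\deg\mu)$ private demands, for every plan that meets $\Delta$.

\subsection{R-node}

Let $\mu$ be an R-hub. Let $I$ be the incidence graph of the faces of its skeleton and its demands. This graph is bipartite and planar. By (F2), two distinct faces share at most three demands.

\begin{lemma}\label{lem:approx}
In linear time we can find a set $D$ of faces that includes every face containing a heavy edge, covers all demands of $\mu$, and satisfies $|D|\le12|F_\mu|+2\deg\mu$ for every plan meeting $\Delta$.
\end{lemma}
\begin{proof}
We use a greedy argument for degenerate graphs, as in~\cite{JLRSS}. Since $I$ is 3-degenerate, we can orient it with out-degrees at most three. Start with $D=\emptyset$. While some private demand $p$ is uncovered, \emph{process} it by adding its out-neighbours to $D$, or one face containing $p$ if it has none.

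A face $q$ contains at most four processed demands. At most three are out-neighbours of $q$, and once a demand with an arc to $q$ is processed, all demands on $q$ are covered. Since $F_\mu$ covers the private demands, at most $4|F_\mu|$ demands are processed and at most $12|F_\mu|$ faces are added. Finally add the faces that contain a heavy edge. They cover the demands that are not private.
\end{proof}

Assign to every demand $p$ of $\mu$ a \emph{home} $h(p)\in D$ that contains $p$. For a face $q$ and a demand $p$ define
\[
N(q)=\begin{cases}\{q\}&\text{if }q\in D,\\ \{h(p'):p'\text{ is a demand on }q\}&\text{otherwise,}\end{cases}
\qquad N(p)=\bigcup_{q\text{ contains }p}N(q).
\]
Note that $h(p)\in N(p)\subseteq D$.

\begin{rr}\label{rr:R}
Group the private demands $p$ with $|N(p)|\le2$ by the pair $(h(p),N(p))$. In each group with more than four members, keep four as witnesses and discard the others.
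\end{rr}

The rule takes linear time, because we can stop computing a set $N(\cdot)$ once it has three elements and then form the groups by radix sort.

\begin{lemma}
Reduction Rule~\ref{rr:R} is safe.
\end{lemma}
\begin{proof}
Let $(d,U)$ be a group that lost a member, and suppose that $d$ is not selected. A face other than $d$ contains at most three of the four witnesses. So two distinct selected faces $q,q'$ contain witnesses, and $N(q),N(q')\subseteq U$. Replace $F_\mu$ by $(F_\mu\setminus\{q,q'\})\cup U$, which is no larger.

If $q$ or $q'$ lies in $D$, then it lies in $U$ and stays selected. So a face that becomes unselected is outside $D$. It contains no heavy edge, and every demand on it has its home in $U$. Thus no value $\lambda$ decreases, the cost does not increase, and no demand is lost. Now $d$ is selected, so the whole group is met. Faces of $D$ are never unselected, so we can treat all groups in turn.
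\end{proof}

\begin{lemma}\label{lem:Rcount}
After Reduction Rule~\ref{rr:R}, the hub $\mu$ keeps at most $56|D|$ private demands.
\end{lemma}
\begin{proof}
Let $m=|D|$. Contract every demand into its home in $I$, and let $I'$ be the resulting simple planar graph. The neighbourhood of a face $q\notin D$ in $I'$ is $N(q)$. Call such a face \emph{big} if $|N(q)|\ge3$. By (F1), at most $6m$ edges of $I'$ are incident with big faces. A demand $p$ on a big face $q$ lies on both ends of the edge $q\,h(p)$. So at most $18m$ demands lie on big faces.

Define a graph $\Gamma$ on $D$ by joining $d$ and $d'$ if they are adjacent in $I'$ or if $N(q)=\{d,d'\}$ for some face $q\notin D$. It is a minor of $I'$, so it is planar. If $p$ lies on no big face, then $h(p)$ is adjacent in $\Gamma$ to every other element of $N(p)$. In particular this holds when $|N(p)|\le2$. Hence there are at most $m+2|E(\Gamma)|\le7m$ groups, and they keep at most $28m$ demands.

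It remains to count the demands $p$ that lie on no big face and have $|N(p)|\ge3$. Colour $\Gamma$ properly with five colours and fix one colour, say red. For each red $d\in D$ let $K_d=\{d\}$. For each other $d'\in D$, let $K_{d'}$ consist of $d'$, the demands with home $d'$, and the faces $q\notin D$ with $N(q)=\{d,d'\}$ for some red $d$. These $m$ sets are disjoint and connected in $I$, and they contain no demand with a red home. If one of the demands $p$ under consideration has a red home, then the other elements of $N(p)$ are not red. So $p$ has a neighbour in $K_{d}$ for every $d\in N(p)$. Contracting the sets and applying (F1) shows that there are at most $2m$ such demands. The five colours give at most $10m$, and $18m+28m+10m=56m$.
\end{proof}

\subsection{S-node and P-node}

\begin{rr}\label{rr:S}
If an S-hub has private demands, keep one as a witness and discard the others.
\end{rr}

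This rule is safe because each face of a cycle contains the whole cycle. A P-hub $\mu$ needs no rule. Its private demands are edges and each face contains two edges, so it has at most $2|F_\mu|$ private demands. A Q-hub has none.

\subsection{Counting the remaining terminals}

Fix a plan that meets $\Delta$ and has cost $k=\fcn(G,T)$. A piece is \emph{active} if it has a selected face. Let $L$ be the number of nodes of degree one in $\HH$.

\begin{lemma}\label{lem:leaves}
$L\le|M|+7k$.
\end{lemma}
\begin{proof}
There are $|M|$ heavy Q-nodes, and at most $k$ leaves have $\tau\ge1$. By Lemma~\ref{lem:leaf}, every other leaf is twofold and has $\lambda=2$.

Let $c(\mu)$ be the number of heavy children $\nu$ of $\mu$ with $\lambda_\nu=2$. We claim that $c(\mu)\le3\tau_\mu$ unless $\mu$ is an S-node. We may assume $c(\mu)>0$, so $|F_\mu|\ge2$. At the root, $c(\mu)=1$ and $\tau_\mu=2$. At a P- or R-node, (T3) and Euler's formula show that at most $3|F_\mu|-5$ edges have both their faces selected. If $\lambda_\mu=2$, the parent edge is one of them and $c(\mu)\le3|F_\mu|-6=3\tau_\mu$. Otherwise $|F_\mu|\le\tau_\mu+1$, which gives the claim as well.

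An S-node $\sigma$ with $c(\sigma)>0$ has both faces selected. So either $\tau_\sigma\ge1$, or $\lambda_\sigma=2$ and $\sigma$ is counted by $c$ at its parent, which is not an S-node. Each S-node has at most two twofold children. The number of twofold leaves with $\lambda=2$ is therefore at most
\[
2\sum_{\mu\text{ not S}}c(\mu)+2\sum_{\sigma\text{ S-node}}\tau_\sigma\le6k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:active}
The active hubs have total degree $A\le12L+4k$, and there are at most $k+A$ active corridors.
\end{lemma}
\begin{proof}
The nodes of degree other than two have total degree at most $4L$. The nodes of degree two form at most $2L$ maximal paths. Let $\mu$ have degree two and heavy child $\nu$. Then $\lambda_\nu\le|F_\mu|=\lambda_\mu+\tau_\mu$.

Suppose that $\mu$ is an active hub with $\tau_\mu=0$, so that $\lambda_\mu=|F_\mu|\ge1$. We claim that $\lambda_\nu<\lambda_\mu$. An S-node of degree two is passable, so $\mu$ is a P- or R-node, and (T3) excludes $\lambda_\nu=\lambda_\mu=2$. If $\lambda_\nu=\lambda_\mu=1$, then the only selected face contains both heavy edges and all private demands. This would make $\mu$ passable, so the claim holds.

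Thus for every node $\mu$ of degree two,
\[
\lambda_\nu\le\lambda_\mu+2\tau_\mu-[\mu\text{ is an active hub}].
\]
Summing along a maximal path shows that it has at most $2+2\sum\tau_\mu$ active hubs, where the sum runs over the path. So there are at most $4L+2k$ active hubs of degree two, and $A\le4L+2(4L+2k)$.

In an active corridor, consider the topmost node with a selected face. Either it has $\tau\ge1$, or it is the first node of the corridor and its parent is an active hub. This gives the bound on corridors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Apply Reduction Rules~\ref{rr:twofold}--\ref{rr:S} as described. Let $T'$ consist of the remaining vertex demands and one inner terminal for each remaining edge demand. Safeness and Lemma~\ref{lem:plan} give the required equalities.

Every remaining demand is met in some active piece. There it is either private or an endpoint of a heavy edge leaving the piece. So an active corridor accounts for at most five demands. By Lemmas~\ref{lem:approx} and~\ref{lem:Rcount} and the bounds for the other node types, an active hub $\mu$ accounts for $O(|F_\mu|+\deg\mu)$ demands. This is $O(\tau_\mu+\deg\mu)$, since $|F_\mu|\le\tau_\mu+2$. Lemmas~\ref{lem:leaves} and~\ref{lem:active} now give $|T'|=O(k+A)=O(k+|M|)$.
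\end{proof}

\section{Shrinking the Graph}\label{sec:shrink}

We first show how to shrink one R-skeleton. For a plane graph and a set $W$ of its vertices, call a face \emph{important} if it contains at least two vertices of $W$.

\begin{lemma}\label{lem:rigid}
Let $S$ be a 3-connected plane graph, $E_0\ne\emptyset$ a set of its edges, and $W$ the set of their endpoints. In linear time we can construct a 3-connected plane graph $S'$ with $O(|W|)$ vertices that contains $W$ and $E_0$ and has the following property. The important faces of $S$ and $S'$ correspond bijectively, and corresponding faces contain the same elements of $W\cup E_0$.
\end{lemma}
\begin{proof}
By (F1), at most $2|W|$ faces contain three or more vertices of $W$. The faces with exactly two define a planar multigraph on $W$ with multiplicities at most two, so there are at most $6|W|$ of them. Hence there are $O(|W|)$ incidences between $W$ and the important faces.

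The vertices of $W$ cut the boundary of an important face $f$ into segments. Keep each segment that is a single edge. Replace each other segment by a new path of length two, drawn just inside $f$. This gives a cycle $C_f$ bounding a disc within $f$. Let $J$ be the union of these cycles. An edge of $S$ with both ends in $W$ lies on two important faces, so it belongs to $J$ and has such a disc on both sides. No other edge of $J$ joins two vertices of $W$. Make $J$ connected by adding paths of length two, with new middle vertices, outside the discs.

Now consider each face of $J$ other than the discs. Let $v_1,\dots,v_\ell$ be its boundary walk, where $\ell\ge3$. Draw a new cycle $u_1,\dots,u_\ell$ inside the face and join $u_i$ to $v_i$ and $v_{i+1}$, with indices modulo $\ell$. The resulting graph $S'$ is simple and connected, and it has at least four and at most $O(|W|)$ vertices. Its faces are the discs, the interiors of the new cycles, and triangles with at most one vertex of $W$. So its important faces are exactly the discs.

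We check the conditions of (F2). Triangles and new cycles are induced. A chord of $C_f$ would be an edge of $S$ between two vertices of $W$ on $f$. By (F2) for $S$, such an edge lies on $f$, and thus on $C_f$. If two non-adjacent vertices lay on two common faces of $S'$, both faces would be discs. The two vertices would then be in $W$ and lie on two faces of $S$. So they would be adjacent in $S$, and hence in $S'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:shrink}
In linear time we can construct a biconnected planar graph $G'$ with $X\subseteq V(G')$ and $O(|M|)$ vertices such that $\fcn(G',Y)=\fcn(G,Y)$ for all $Y\subseteq X$.
\end{proposition}
\begin{proof}
Classify the nodes with $T=X$. A node is then heavy exactly if its subtree contains the Q-node of an edge of $M$. So $\HH$ has $|M|$ nodes of degree one, $\Delta=X$, and $\fcn(G,Y)=\opt(Y)$ by Lemma~\ref{lem:plan}. We modify the tree in three steps. Each produces an SPQR-tree and preserves $\opt(Y)$ for all $Y\subseteq X$.

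\emph{Step 1: light subtrees.} Replace every maximal light subtree by a Q-node. This does not affect plans.

\emph{Step 2: long paths.} Call a node of degree two \emph{quiet} if its two heavy edges have the same endpoints in $X$. Consider a maximal path of nodes of degree two. Every vertex of $X$ in its skeletons is an endpoint of its first or last heavy edge. By (T1), the heavy edges incident with that vertex form an initial or final segment of the path. So the path has at most four nodes that are not quiet. Consequently $\HH$ consists of $O(|M|)$ maximal paths of quiet nodes and $O(|M|)$ other nodes.

Let $\pi$ be a maximal path of quiet nodes with at least two nodes. Not all its nodes are S-nodes. All its heavy edges have the same set $X_\pi$ of endpoints in $X$, and $\pi$ contains no other vertex of $X$. We have $|X_\pi|\le1$, since otherwise $\pi$ would have two adjacent P-nodes. Put $w=1$ if every node of $\pi$ has an embedding with a face containing both heavy edges, and $w=0$ otherwise.

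We claim that $\opt(Y)$ depends on $\pi$ only through $X_\pi$ and $w$. Given a plan, let $\alpha$ be the number of selected faces of the parent of $\pi$ that contain the top heavy edge of $\pi$. Let $\beta$ be the corresponding number for the child $\nu$ below $\pi$. If the vertex of $X_\pi$ is met only inside $\pi$, then $\alpha=0$ and some node of $\pi$ has $\tau\ge1$. At no extra cost we can then unselect all faces of $\pi$ and select a face of the parent at the top heavy edge. So we may assume that $\pi$ is not needed to meet any demand.

At most $\min\{w,\alpha,\beta\}$ strands are paired at both ends, so $s\ge\lambda_{\mu_1}+\lambda_\nu-\min\{w,\alpha,\beta\}$. The quantity in~\eqref{eq:strands} is therefore at least $|F_\nu|-\min\{w,\alpha,\beta\}$. This value is attained by selecting in $\pi$ either nothing or a single strand running through all its nodes. The claim follows.

The same computation applies to a single quiet R-node. We replace $\pi$ by an R-node whose skeleton is the wheel with four spokes. Its heavy edges are two consecutive spokes if $w=1$, and two opposite spokes if $w=0$. Its other edges lead to light Q-nodes. If $X_\pi\ne\emptyset$, we glue so that the centre is the vertex of $X_\pi$, and otherwise we glue arbitrarily. After this step $\HH$ has $O(|M|)$ nodes.

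\emph{Step 3: skeletons.} In a heavy S- or R-node, let $W$ be the set of endpoints of heavy edges. It includes all vertices of $X$ in the skeleton. Each vertex of $W$ lies on an important face, and a face that is not important contains no heavy edge. So a plan can trade such a face for an important one at no extra cost, and only important faces matter. We replace each heavy R-skeleton by the graph from Lemma~\ref{lem:rigid}, with $E_0$ the set of heavy edges. In each heavy S-skeleton we replace every maximal path of non-heavy edges by one edge. All non-heavy edges again lead to light Q-nodes.

Now every heavy skeleton has $O(\deg\mu)$ vertices. Gluing the skeletons and deleting parallel edges gives $G'$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:kernel} and~\ref{thm:core}]
Let $k=\fcn(G,T)$. By Lemma~\ref{lem:sum}(a), if $T\neq\emptyset$ then $k-1=\sum_i(k_i-1)$, where $k_i$ ranges over the face cover numbers of the components that contain terminals. If all $k_i\le1$, one terminal suffices for both theorems, or none if $T=\emptyset$. Otherwise delete the components with face cover number at most one. The others satisfy $\sum_ik_i\le2k$ and can be treated separately. So let $G$ be connected and $k\ge2$.

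Apply Lemma~\ref{lem:blocks} and call the result $(G^\circ,T^\circ)$, with cut vertices $C$. It has $O(k)$ blocks, so $\sum_B|C\cap V(B)|=O(k)$. Lemma~\ref{lem:formula} gives $\sum_B\fcn(B,T^\circ\cap V(B))=O(k)$.

In each block $B$, choose a set $M_B$ of at most $|C\cap V(B)|+2$ and at least two edges whose set $X_B$ of endpoints includes $C\cap V(B)$. Apply Proposition~\ref{prop:core} to $B$ with terminals $(T^\circ\cap V(B))\cup X_B$. Let $T'$ consist of the vertices of $T^\circ$ that are kept in some block. Then $|T'|=O(k)$, and $T'$ contains $T^\circ\cap X_B$ for every $B$. For every $Y\subseteq C$, taking $Z=X_B\setminus(T^\circ\cup Y)$ in each block shows that $\varphi(T'\cup Y)=\varphi(T^\circ\cup Y)$. Hence $\fcn(G^\circ,T')=k$ by Lemma~\ref{lem:formula}.

For Theorem~\ref{thm:core}, choose for each vertex of $T'$ one terminal of $G$ that was contracted into it. By monotonicity under contraction, the chosen terminals need at least $k$ faces in $G$. They form a subset of $T$, so they need exactly $k$.

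For Theorem~\ref{thm:kernel}, choose in each block of $G^\circ$ a new set of at least two edges, with one edge at each of its vertices in $T'\cup C$. These sets have total size $O(k)$. Replace every block by the graph from Proposition~\ref{prop:shrink}, glued at the same cut vertices. The result has $O(k)$ vertices. By Lemma~\ref{lem:formula}, its face cover number with terminals $T'$ is $k$. All steps take linear time.
\end{proof}

\section{A Subexponential Algorithm and Lower Bounds}\label{sec:alg}

Theorem~\ref{thm:alg} follows from Theorem~\ref{thm:kernel} and the next proposition.

\begin{proposition}
The face cover number of an $n$-vertex planar graph can be computed in time $2^{O(\sqrt n)}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sum}(a) we may assume that $G$ is connected. For a leaf block $G_2$ with cut vertex $v$, compute $a=\fcn(G_2,T_2-v)$ and $a'=\fcn(G_2,T_2+v)\in\{a,a+1\}$. By Lemma~\ref{lem:sum}(b), $\fcn(G,T)$ equals $\fcn(G_1,T_1)+a$ if $a'=a+1$, and $\fcn(G_1,T_1+v)+a-1$ if $a'=a$. So two computations per block suffice, and we may assume that $G$ is biconnected with at least three vertices.

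Root the SPQR-tree at a Q-node. Let $\mu$ be a non-root node, $\ell\in\{0,1,2\}$, and $U$ a set of poles of $\mu$. Consider the balanced selections on the subtree of $\mu$ that have exactly $\ell$ selected faces at its parent edge and cover $U$ and all inner terminals. Let $g_\mu(\ell,U)$ be the least number of selected faces, in such a selection, that avoid the parent edge of their node. For a Q-node this is $0$ if $\ell>0$ or $U=\emptyset$, and $\infty$ otherwise. By Lemma~\ref{lem:selection}, the answer is $\min_\ell(\ell+g_\nu(\ell,U))$, where $\nu$ is the child of the root and $U$ is the set of its poles that are terminals.

At any other node $\mu$, the value $g_\mu(\ell,U)$ is the minimum of
\[
|F|-\ell+\sum_e g_{\nu_e}(\ell_e,U_e).
\]
Here $F$ is a set of faces in some embedding of the skeleton, exactly $\ell$ of which contain the parent edge. The sum runs over the edges $e$ leading to children $\nu_e$, the number $\ell_e$ counts the faces of $F$ containing $e$, and $U_e$ is a set of endpoints of $e$. Every vertex of $U$, and every terminal of the skeleton that is not a pole, must lie on a face of $F$ or in some $U_e$.

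\emph{S- and R-nodes.} The faces are fixed. The incidence graph of the vertices, edges and faces of the skeleton is planar and has $O(n)$ vertices. So we can find a tree decomposition of it of width $O(\sqrt n)$ in polynomial time~\cite{LT}. Label each face as selected or not. Label each edge $e$ with $U_e$ and the status of its two faces. The objective is a sum of costs of single labels. The constraints say that the labels of incident edges and faces agree, that the parent edge has $\ell$ selected faces, and that each required vertex has a neighbour whose label covers it. The standard dynamic program for domination problems~\cite[Chapter~7]{book} applies. It stores for each element of a bag its label or, for a vertex, whether it has been covered so far. It runs in time $2^{O(\sqrt n)}$.

\emph{P-nodes.} We choose the numbers $\ell_e$ directly, including $\ell$ for the parent edge. They arise from some cyclic order and some set $F$ if and only if they are all $0$, or all $2$, or the number of ones is positive and even. Indeed, the edges with value one are the places where selected and unselected faces alternate, which gives necessity. For sufficiency, list a one, all twos, another one, all zeros, and then the remaining ones. In every case $|F|$ is half the sum of all values, and the poles lie on a face of $F$ exactly if some value is positive. So we can scan the children while remembering only which values have occurred, the parity of the number of ones, and the union of the sets $U_e$.
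\end{proof}

The lower bounds follow from standard arguments, which we include for completeness.

\begin{proposition}\label{prop:lower}
Under the Exponential Time Hypothesis, \FCN{} has no algorithm with running time $2^{o(\sqrt k)}n^{O(1)}$. Unless $\mathsf{P}=\mathsf{NP}$, it has no kernel with $(1-\varepsilon)k+O(1)$ vertices for any $\varepsilon>0$.
\end{proposition}
\begin{proof}
Under the hypothesis, \textsc{Vertex Cover} on $n$-vertex planar graphs cannot be solved in time $2^{o(\sqrt n)}$~\cite[Chapter~14]{book}. Given a planar graph $H$ with $n\ge4$ vertices, extend it to a triangulation and take the dual. Subdivide the dual of each edge of $H$ by a terminal. The resulting graph is a subdivision of a 3-connected graph, so its faces do not depend on the embedding. They correspond to the vertices of $H$, and each terminal lies on exactly the two faces corresponding to the ends of its edge. Hence the face cover number equals the vertex cover number of $H$, which is at most $n$. This proves the first statement.

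For the second, note that every instance with $k\ge|V(G)|$ is a yes-instance. On any other instance, such a kernelization reduces the number of vertices unless that number is below a constant. Iterating it would solve an NP-hard problem in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For \FCN{}, the freedom to choose the embedding costs only a constant factor in the kernel size and in the exponent of the running time. We have not optimized these constants, and ours are far larger than those known for a fixed embedding.

\medskip\noindent\textbf{Open Question 1.} \emph{Is there a kernel whose constant is comparable to the $43$ of~\cite{GST}? What is the best constant in Theorem~\ref{thm:core}?}

\medskip
Our second phase builds new skeletons, so the kernel need not be a minor of the input graph.

\medskip\noindent\textbf{Open Question 2.} \emph{Does every instance with face cover number $k$ have a rooted minor with $O(k)$ vertices and the same face cover number?}

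\end{document}
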